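\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\maxDeg}{\mathsf{d}}
\newcommand{\maxMult}{\mathsf{m}}
\newcommand{\maxFac}{\mathsf{f}}
\newcommand{\Root}[2]{\mathsf{r}(#1,#2)}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cas}{Cas}

\title[Positroid varieties and Schubert multiplicities]{Degrees of positroid varieties and superexponential multiplicities of Schubert varieties}
\author{Claude}
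\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the largest degree of a $d$-dimensional variety of matrices defined by rank conditions on cyclic intervals of columns grows as~$(\log d)^{(1+o(1))d}$.
It follows that the multiplicity of a Schubert variety along a Schubert subvariety is not bounded by any exponential function of the codimension.
It also follows that, for each fixed~$k$, there are subword complexes of type~$A_n$ with the same number of letters and the same dimension as the $k$-th multi-associahedron, but with superexponentially many more facets.

\medskip
\noindent
{\sc keywords.}
Schubert varieties, multiplicities, positroid varieties, subword complexes, multi-associahedra
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The multiplicity is the most basic numerical invariant of a singularity.
For Schubert varieties, it is closely tied to the combinatorics of reduced words.
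A.~Knutson and E.~Miller degenerated matrix Schubert varieties to unions of coordinate subspaces~\cite{KM05}, and introduced subword complexes to describe these unions~\cite{KM04}.
A.~Knutson~\cite{Knu08}, and A.~Woo and A.~Yong~\cite{WY12}, then obtained such degenerations for the transversal slices of Schubert varieties.
The number of facets of a subword complex thus bounds a multiplicity from above, and it often computes it, as studied by L.~Li and A.~Yong~\cite{LY12}.

The size of these numbers has mostly been studied as a function of the rank of the ambient group, see for instance~\cite{Woo04, MPP19}.
A more intrinsic parameter is the dimension~$d$ of the slice, which is also the size of the facets of the subword complex.
In the classical examples, the growth in~$d$ is exponential.
Determinantal varieties have degree at most~$2^d$, since they have a quadratic parametrization.
The facets of the $d$-dimensional simplicial associahedron are counted by a Catalan number, and J.~Jonsson's enumeration of multitriangulations~\cite{Jon05} gives an exponential bound for multi-associahedra.

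\medskip

C.~Ceballos, J.-P.~Labb\'e, and C.~Stump conjectured that multi-cluster complexes, which are the multi-associahedra in type~$A$, have the most facets among the subword complexes with the same parameters~\cite[Section~9]{CLS14}.
Combined with the restriction to parabolic subgroups of V.~Pilaud and C.~Stump~\cite{PS15}, the case of the associahedron alone would bound by~$4^d$ the number of facets of all subword complexes of type~$A$, and therefore all multiplicities in codimension~$d$.
On the other hand, the only general upper bounds we are aware of have the form~$d^{O(d)}$.
This leaves the question whether an exponential bound holds at all, with any base.

\medskip

In this paper, we answer this question in the negative.
Our examples are interval rank varieties, studied by A.~Knutson~\cite{Knu10} and, in the Grassmannian, by S.~Billey and I.~Coskun~\cite{BC12}.
They belong to the family of positroid varieties of A.~Knutson, T.~Lam, and D.~Speyer~\cite{KLS13}, regarded here as varieties of matrices.
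For this whole family we find the exact rate of growth.
More precisely, we obtain
\begin{itemize}
\item interval rank varieties of dimension~$d$ and degree~$(\log d)^{(1-o(1))d}$,
\item a matching upper bound~$(C \log d)^d$ for all matrix positroid varieties,
\item Schubert varieties of multiplicity at least~$(\log d)^{(1-o(1))d}$ in codimension~$d$,
\item for each fixed~$k \ge 1$, subword complexes which exceed the $k$-th multi-associahedron by a superexponential factor.
\end{itemize}
We do not prove the matching upper bound for arbitrary Schubert varieties or arbitrary subword complexes.
The remaining gap is discussed in Section~\ref{sec:general}.

\medskip

Several ideas come from other areas.
Our examples have the nested low rank structure of the hierarchical matrices of numerical analysis~\cite{Hac99}.
We control the shape of a typical irreducible constituent of a tensor product by a second moment, as is done in quantum spectrum estimation~\cite{OW16}.
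The upper bound combines an elimination scheme in the spirit of nested dissection~\cite{Geo73} with the B\'ezout argument behind V.~Strassen's degree bound~\cite{Str73}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main results}
\label{sec:mainResults}

We collect here the statements of the paper.
All varieties are complex and reduced.

\subsection{Main definitions}

Let~$M$ be a $K \times b$ matrix with columns~$m_1, \dots, m_b$.
For~$I \subseteq [b]$, let~$M_I$ be the submatrix formed by the columns indexed by~$I$.
A \defn{cyclic interval} is an interval~$[i,j] \subseteq [b]$ or a union~$[1,j] \cup [i,b]$.
Given an integer~$r_I \ge 0$ for each cyclic interval~$I$, consider the locus
\begin{equation}
\label{eq:locus}
\big\{ M \in \C^{K \times b} \;\big|\; \rk M_I \le r_I \text{ for all cyclic intervals } I \big\}.
\end{equation}
A \defn{matrix positroid variety} is an irreducible component of such a locus.
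An \defn{interval rank variety} is an irreducible locus~\eqref{eq:locus} in which conditions are imposed on the intervals~$[i,j]$ only.
All these varieties are cones.
We study three extremal functions:
\begin{itemize}
\item $\maxDeg(d)$ is the largest degree of a matrix positroid variety of dimension at most~$d$, for any~$K$ and~$b$,
\item $\maxMult(d)$ is the largest multiplicity of a Schubert variety of~$\GL_n/B$ along a Schubert subvariety of codimension at most~$d$, for any~$n$,
\item $\maxFac(d)$ is the largest number of facets of a subword complex of type~$A$ whose facets have at most~$d$ elements.
\end{itemize}

\subsection{Degrees of matrix positroid varieties}

Our main theorem is proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.

\begin{theorem}
\label{thm:degree}
As~$d \to \infty$, we have
$$\maxDeg(d) = (\log d)^{(1+o(1))\,d}.$$
This rate is already attained by interval rank varieties.
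\end{theorem}

\subsection{Multiplicities and subword complexes}

The following consequences are derived in Section~\ref{sec:consequences}.

\begin{theorem}
\label{thm:multiplicity}
As~$d \to \infty$, we have
$$(\log d)^{(1-o(1))\,d} \;\le\; \maxMult(d) \;\le\; \maxFac(d) \;\le\; \big( e(d+3)/2 \big)^d.$$
In particular, there is no constant~$C$ such that all multiplicities of Schubert varieties in codimension~$d$ are at most~$C^d$.
\end{theorem}

Let~$w_\circ$ be the longest element of the Coxeter group~$\fS_{n+1}$ of type~$A_n$, and let~$N$ be its length.
The $k$-th multi-associahedron is the subword complex~$\Delta(\Q,w_\circ)$ of a particular word~$\Q$ with~$N+kn$ letters~\cite{CLS14}.
Its facets are equinumerous with the $k$-tuples of noncrossing Dyck paths of semilength~$n+1$~\cite{Jon05}, so that there are at most~$4^{k(n+1)}$ of them.
This should be compared with our last statement.

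\begin{theorem}
\label{thm:subword}
Fix~$k \ge 1$.
As~$n \to \infty$, there are words~$\Q$ of type~$A_n$ with~$N+kn$ letters such that~$\Delta(\Q,w_\circ)$ has at least~$(\log n)^{(1-o(1))\,kn}$ facets.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Background on Schubert varieties and subword complexes}
\label{sec:background}

\subsection{Subword complexes}

Let~$\Q = q_1 \cdots q_m$ be a word in the adjacent transpositions of~$\fS_n$, and let~$w \in \fS_n$.
The \defn{subword complex}~$\Delta(\Q,w)$ is the simplicial complex whose facets are the sets~$I \subseteq [m]$ such that the letters outside~$I$ form a reduced word for~$w$~\cite{KM04}.
All its facets have~$m - \ell(w)$ elements.
The following standard operation, compare~\cite[Theorem~3.7]{CLS14}, replaces~$w$ by the longest element.

\begin{lemma}
\label{lem:completion}
Suppose that the facets of~$\Delta(\Q,w)$ have~$d$ elements, and let~$n' \ge n$ and~$d' \ge d$.
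Then there is a word~$\Q'$ for~$\fS_{n'}$ with~$\ell(w_\circ)+d'$ letters such that~$\Delta(\Q',w_\circ)$ has at least as many facets as~$\Delta(\Q,w)$.
\end{lemma}

\begin{proof}
Append to~$\Q$ a reduced word for~$w^{-1}w_\circ$, and then~$d'-d$ arbitrary letters.
Adding the last~$d'-d$ positions to a facet of~$\Delta(\Q,w)$ gives a facet of~$\Delta(\Q',w_\circ)$.
\end{proof}

\subsection{Slices of Schubert varieties}

Let~$B$ and~$B_-$ be the groups of upper and lower triangular matrices in~$\GL_n$, and let~$T = B \cap B_-$.
Consider the \defn{Schubert variety}~$X^w = \overline{B_- w B/B}$ and the cell~$X_x^\circ = BxB/B \cong \C^{\ell(x)}$.
For~$w \le x$ in Bruhat order, the \defn{slice}~$X^w \cap X_x^\circ$ is irreducible of dimension~$\ell(x)-\ell(w)$, which is the codimension of~$X^x$ in~$X^w$.
A neighborhood of~$xB$ in~$X^w$ is the product of this slice with an affine space~\cite[Lemma~A.4]{KL79}.
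Hence the multiplicity of~$X^w$ along~$X^x$ is the multiplicity of the slice at the origin~$xB$.

\begin{theorem}[\cite{Knu08, WY12}]
\label{thm:degeneration}
For~$w \le x$, there is a reduced word~$\Q$ for~$x$ such that the slice~$X^w \cap X_x^\circ$ has a $T$-equivariant Gr\"obner degeneration, inside~$X_x^\circ$, to the Stanley--Reisner scheme of~$\Delta(\Q,w)$.
\end{theorem}

\subsection{Interval rank varieties as slices}

The observation that interval rank varieties are slices is due to A.~Knutson~\cite{Knu10}.
We include the short argument, together with the consequences that we need.
We denote by~$h_V(t)$ the dimension of the degree~$t$ part of the coordinate ring of a cone~$V$.

\begin{proposition}
\label{prop:slice}
Let~$V \subseteq \C^{K \times b}$ be an interval rank variety of dimension~$d \ge 1$.
There are~$w \le x$ in~$\fS_{K+b}$ with~$\ell(x)-\ell(w) = d$, and a reduced word~$\Q$ for~$x$, such that
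\begin{enumerate}[(i)]
\item the multiplicity of~$X^w$ along~$X^x$ is~$\deg V$,
\item the complex~$\Delta(\Q,w)$ has exactly~$\deg V$ facets,
\item $h_V(t) \le \binom{t+d-1}{d-1} \deg V$ for all~$t \ge 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the invertible matrices
$$Z(M) = \begin{pmatrix} M & \mathrm{Id}_K \\ \mathrm{Id}_b & 0 \end{pmatrix}, \qquad M \in \C^{K \times b}.$$
The map~$M \mapsto Z(M)B$ identifies~$\C^{K \times b}$ with the cell~$X_x^\circ$ of the permutation~$x = Z(0)$.
For~$1 \le i \le j \le b$, the upper left $(K+i-1) \times j$ submatrix of~$Z(M)$ has rank~$i-1+\rk M_{[i,j]}$.
Upper bounds on the ranks of upper left submatrices define a closed $B_-$-stable subset of the flag variety, that is, a union of Schubert varieties.
Thus~$V$ is a finite union of slices.
As it is irreducible, it is a single slice~$X^w \cap X_x^\circ$.

The multiplicity of a cone at its apex is its degree, which gives~(i).
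The dilations of~$\C^{K \times b}$ are induced by the elements~$\mathrm{diag}(s\,\mathrm{Id}_K, \mathrm{Id}_b)$ of~$T$.
By Theorem~\ref{thm:degeneration}, $h_V(t)$ is therefore the number of monomials of degree~$t$ supported on a face of~$\Delta(\Q,w)$.
Comparing leading terms gives~(ii).
Each facet supports~$\binom{t+d-1}{d-1}$ monomials of degree~$t$, which gives~(iii).
\end{proof}

\begin{example}
\label{exm:toy1}
Let~$K = 3$ and~$b = 5$, and impose~$\rk M_{[1,3]} \le 2$ and~$\rk M_{[3,5]} \le 2$.
This defines an interval rank variety of dimension~$13$, which is a complete intersection of two cubics.
It yields a Schubert variety of~$\GL_8/B$ with multiplicity~$9$ along~$X^x$, where~$x = 45678123$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Nested rank varieties}
\label{sec:lower}

\subsection{Definition}

Fix an integer~$\kappa \ge 48$, and set
$$K_j = \kappa^j \qquad\text{and}\qquad b_j = \kappa^{2j}.$$
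An \defn{$i$-block} is an interval of the form~$[(s-1)b_i+1, \, sb_i]$ with~$s \ge 1$ an integer.
Each $(i+1)$-block is the union of~$\kappa^2$ consecutive $i$-blocks.

\begin{definition}
For~$K \ge K_j$, the \defn{nested rank variety}~$V_j(K)$ is the set of $K \times b_j$ matrices~$M$ such that~$\rk M_I \le K_i$ for every~$0 \le i \le j$ and every $i$-block~$I \subseteq [b_j]$.
\end{definition}

The rank of a block is bounded by the square root of its length.
With this choice, all scales contribute the same amount to the dimension.

\begin{lemma}
\label{lem:dimension}
For~$L \ge 1$, the set~$V_L(K_L)$ is an interval rank variety of dimension at most
$$D_L := b_L \big( 1 + (\kappa-1) L \big).$$
\end{lemma}

\begin{proof}
Consider the variety of the following data: a subspace~$E_I \subseteq \C^{K_L}$ of dimension~$K_i$ for each $i$-block~$I$, with~$E_I \subseteq E_{I'}$ whenever~$I \subseteq I'$, and a vector~$m_s \in E_{\{s\}}$ for each~$s \in [b_L]$.
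It is a vector bundle over a tower of Grassmann bundles.
It is thus irreducible, of dimension
$$b_L + \sum_{i=0}^{L-1} \frac{b_L}{b_i} \, K_i (K_{i+1}-K_i) = D_L.$$
Forgetting the subspaces maps it onto~$V_L(K_L)$, since for a given~$M \in V_L(K_L)$ the subspaces can be chosen successively from the largest block to the smallest ones.
\end{proof}

\subsection{Coordinate rings as representations}

Let~$R_j(K)$ be the coordinate ring of~$V_j(K)$.
The group~$\GL_K$ acts on it by~$(g \cdot f)(M) = f(g^{\mathsf T}M)$.
Its degree~$t$ part is a direct sum of irreducible modules~$S_\lambda(\C^K)$, indexed by partitions~$\lambda$ of~$t$ with at most~$K$ parts.
We refer to~\cite{FH91} for the representation theory used in this section.
The condition on the largest block of~$V_{j+1}(K_{j+1})$ is empty, so that
\begin{equation}
\label{eq:tensor}
R_{j+1}(K_{j+1}) = R_j(K_{j+1})^{\otimes \kappa^2}.
\end{equation}
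We thus pass from one scale to the next by adding rows and then taking a tensor power.
The two lemmas below deal with these two operations.

\begin{lemma}
\label{lem:addRows}
Let~$K_j \le K \le K'$, and let~$\lambda$ have at most~$K$ parts.
The multiplicity of~$S_\lambda(\C^{K'})$ in~$R_j(K')$ is at least the multiplicity of~$S_\lambda(\C^K)$ in~$R_j(K)$.
Moreover,
$$\frac{\dim S_\lambda(\C^{K'})}{\dim S_\lambda(\C^K)} \ge \prod_{i=1}^K \Big( 1 + \frac{\lambda_i}{K'} \Big)^{K'-K}.$$
\end{lemma}

\begin{proof}
Deleting the last~$K'-K$ rows maps~$V_j(K')$ onto~$V_j(K)$, and therefore embeds~$R_j(K)$ in~$R_j(K')$.
A highest weight vector of weight~$\lambda$ is a function of degree~$\lambda_i$ in the $i$-th row which is unchanged when a multiple of a row is added to a later row.
The embedding preserves this property, which proves the first assertion.
By Weyl's dimension formula, the ratio of the dimensions is the product of~$1+\lambda_i/(l-i)$ over all~$1 \le i \le K < l \le K'$.
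\end{proof}

The quadratic Casimir element of~$\mathfrak{sl}_K$ acts on~$S_\lambda(\C^K)$ by the scalar
$$\Cas_K(\lambda) = \sum_{i=1}^K \Big( \lambda_i - \frac{|\lambda|}{K} \Big)^2 + \sum_{i=1}^K (K+1-2i) \, \lambda_i.$$
Since~$\lambda$ is nonincreasing and nonnegative, the second sum lies between~$0$ and~$K|\lambda|$.
Consequently,
\begin{equation}
\label{eq:Casimir}
\sum_{i=1}^K \Big( \lambda_i - \frac{|\lambda|}{K} \Big)^2 \;\le\; \Cas_K(\lambda) \;\le\; \sum_{i=1}^K \lambda_i^2 + K|\lambda|.
\end{equation}
For a nonzero finite dimensional module~$A$, let~$\overline{\Cas}(A)$ be the trace of the Casimir element on~$A$ divided by~$\dim A$.
This is the average of~$\Cas_K$ over the irreducible constituents of~$A$, weighted by their dimensions.

\begin{lemma}
\label{lem:additive}
We have~$\overline{\Cas}(A \otimes A') = \overline{\Cas}(A) + \overline{\Cas}(A')$.
\end{lemma}

\begin{proof}
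Write the Casimir element as~$c = \sum_a \xi_a \xi^a$ for dual bases~$(\xi_a)$ and~$(\xi^a)$ of~$\mathfrak{sl}_K$.
It acts on~$A \otimes A'$ by~$c \otimes 1 + 1 \otimes c + \sum_a (\xi_a \otimes \xi^a + \xi^a \otimes \xi_a)$.
The last sum has trace zero, as every element of~$\mathfrak{sl}_K$ has trace zero in every finite dimensional module.
\end{proof}

\subsection{Balanced partitions}

Lemma~\ref{lem:addRows} gives a large factor when most parts of~$\lambda$ are large.
We now show that this property survives from one scale to the next.
Fix an integer~$\tau \ge 2$, and set
$$a_j = \tau K_{j+1} \qquad\text{and}\qquad t_j = a_j K_j = \tau \kappa \, b_j.$$

\begin{definition}
A partition~$\lambda$ of~$t_j$ with at most~$K_j$ parts is \defn{$j$-balanced} if
$$\sum_{i=1}^{K_j} (\lambda_i - a_j)^2 \le \frac{6}{\kappa} \, a_j^2 K_j.$$
We denote by~$A_j$ the sum of the isotypic components of~$R_j(K_j)$ indexed by $j$-balanced partitions.
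\end{definition}

The space~$A_j$ consists of functions of degree~$t_j$.
Since~$R_0(K_0)$ is a polynomial ring in one variable, we have~$\dim A_0 = 1$.

\begin{proposition}
\label{prop:step}
Let~$\theta = (1-24/\kappa)(\kappa-1)$.
For all~$j \ge 0$, we have
$$\dim A_{j+1} \ge \frac12 \Big( (\tau/2)^{\theta b_j} \dim A_j \Big)^{\kappa^2}.$$
\end{proposition}

\begin{proof}
Write~$K = K_j$, $K' = K_{j+1} = \kappa K$, and~$a = a_j = \tau K'$.
By Lemma~\ref{lem:addRows}, the ring~$R_j(K')$ contains a submodule~$A^+$ obtained from~$A_j$ by replacing each constituent~$S_\lambda(\C^K)$ with~$S_\lambda(\C^{K'})$.

Let~$\lambda$ be $j$-balanced.
At most~$24K/\kappa$ indices~$i \in [K]$ satisfy~$\lambda_i < a/2$, and all other indices satisfy~$\lambda_i/K' \ge \tau/2$.
As~$K(K'-K) = (\kappa-1)b_j$, Lemma~\ref{lem:addRows} gives
\begin{equation}
\label{eq:gain}
\dim A^+ \ge (\tau/2)^{\theta b_j} \dim A_j.
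\end{equation}
Furthermore, $\sum_i \lambda_i^2 \le (1+6/\kappa) a^2K \le 2a^2K$ and~$K'|\lambda| = K'aK \le a^2K$.
By~\eqref{eq:Casimir}, we get~$\Cas_{K'}(\lambda) \le 3a^2K$, and thus~$\overline{\Cas}(A^+) \le 3a^2K$.

Consider now~$A = (A^+)^{\otimes \kappa^2}$.
By~\eqref{eq:tensor}, it is a submodule of~$R_{j+1}(K')$, in degree~$\kappa^2 t_j = t_{j+1}$.
By Lemma~\ref{lem:additive}, we have~$\overline{\Cas}(A) \le 3\kappa^2a^2K$.
Since~$\Cas_{K'}$ is nonnegative, Markov's inequality shows that at least half of the dimension of~$A$ comes from constituents~$S_\nu(\C^{K'})$ with
$$\Cas_{K'}(\nu) \le 6\kappa^2a^2K = \frac{6}{\kappa} \, a_{j+1}^2 K'.$$
As~$|\nu|/K' = a_{j+1}$, these partitions~$\nu$ are $(j+1)$-balanced by~\eqref{eq:Casimir}.
Hence~$\dim A_{j+1} \ge \frac12 \dim A$, and we conclude with~\eqref{eq:gain}.
\end{proof}

\subsection{The lower bound}

\begin{proposition}
\label{prop:lower}
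For every~$\varepsilon > 0$ and every sufficiently large~$d$, there is an interval rank variety~$V \subseteq \C^{K \times b}$ with
$$\dim V \le d, \qquad K + b \le \varepsilon d, \qquad\text{and}\qquad \deg V \ge (\log d)^{(1-\varepsilon)d}.$$
\end{proposition}

\begin{proof}
Fix~$\kappa \ge 48$ with~$24/\kappa < \varepsilon$.
For~$e_j = (\log \dim A_j)/b_j$, Proposition~\ref{prop:step} reads
$$e_{j+1} \ge e_j + \theta \log(\tau/2) - (\log 2)/b_{j+1}.$$
Since~$e_0 = 0$, we obtain~$e_L \ge L\theta\log(\tau/2) - 1$.

For~$L \ge 2$, we apply this with~$\tau = L$ to the variety~$W = V_L(K_L)$.
We have~$t_L = L\kappa b_L \le 2D_L$ and~$\dim W \le D_L$.
Proposition~\ref{prop:slice}\,(iii) thus gives~$\dim A_L \le h_W(t_L) \le 8^{D_L} \deg W$.
As~$(\kappa-1)Lb_L = D_L - b_L$, it follows that
$$\log \deg W \ge (1-24/\kappa)(D_L-b_L)\log(L/2) - b_L - D_L \log 8.$$
When~$L \to \infty$, we have~$b_L/D_L \to 0$ and~$\log L = \log\log D_L + O(1)$.
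Therefore,
\begin{equation}
\label{eq:subsequence}
\log \deg W \ge \big( 1 - 24/\kappa - o(1) \big) \, D_L \log\log D_L.
\end{equation}

Given~$d$, let~$L$ be maximal with~$D_L \le \sqrt d$.
The ratios~$D_{L+1}/D_L$ are bounded, so~$\log\log D_L = \log\log d + O(1)$.
Let~$V$ be the product of~$s = \lfloor d/D_L \rfloor$ copies of~$W$, written side by side.
This is an interval rank variety of dimension at most~$d$.
It has~$K_L \le \sqrt d$ rows and~$sb_L = o(d)$ columns.
Its degree is~$(\deg W)^s$, and~$sD_L = (1-o(1))d$.
The statement now follows from~\eqref{eq:subsequence}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Parametrizations of logarithmic degree}
\label{sec:upper}

This section establishes the upper bound of Theorem~\ref{thm:degree} in the following form.
We make no attempt to optimize the constant.

\begin{theorem}
\label{thm:upper}
A matrix positroid variety~$V$ of dimension~$d \ge 1$ satisfies
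$$\deg V \le 2^{137d} \, \big( 3 + \tfrac12 \log_2 d \big)^d.$$
\end{theorem}

We will present~$V$ as the image, under a polynomial map of logarithmic degree, of a component of an intersection of~$O(d)$ quadrics.

Columns that vanish identically on~$V$ can be deleted, so we assume that there are none.
Let~$V^\circ$ be the dense open subset of~$V$ on which the ranks of all cyclic intervals are maximal.
Fix~$M \in V^\circ$ and let~$r = \rk M$.
The group~$\GL_K$ is connected and preserves the locus~\eqref{eq:locus}, hence it preserves~$V$.
Since the orbit of~$M$ has dimension~$Kr$, we have
\begin{equation}
\label{eq:rank}
r^2 \le Kr \le d.
\end{equation}

\subsection{Stacks}

For~$0 \le j \le b$, the \defn{stack}~$\sigma_j$ is the list, in decreasing order, of the indices~$l \le j$ such that~$m_l \notin \langle m_{l+1}, \dots, m_j \rangle$.
The columns indexed by the entries~$l \ge i$ of~$\sigma_j$ form a basis of~$\langle m_i, \dots, m_j \rangle$.
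In particular, a stack has at most~$r$ entries.

An index~$j$ is a \defn{pivot} if~$m_j \notin \langle m_1, \dots, m_{j-1} \rangle$, and we then set~$\rho_j = K$.
Otherwise, let~$\beta_j$ be the shortest initial segment of~$\sigma_{j-1}$ such that~$m_j \in \langle m_l \mid l \in \beta_j \rangle$, and set~$\rho_j = |\beta_j| \ge 1$.
Finally, let
$$\rho = \rho_1 + \dots + \rho_b.$$
There are~$r$ pivots, so that~$\rho \ge Kr \ge r^2$, and also~$\rho \ge b$.

By the exchange lemma, $\sigma_j$ is obtained from~$\sigma_{j-1}$ as follows: if~$j$ is not a pivot, delete the entry in position~$\rho_j$; then insert~$j$ in the first position.
We will use two consequences of this rule:
\begin{enumerate}[(S1)]
\item the position of an index never decreases, and a deleted index never returns,
\item for~$s < r$, at most one index passes from position~$s$ to position~$s+1$ at step~$j$, and this happens only if~$\rho_j > s$.
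\end{enumerate}

The pivots, the stacks, and the segments~$\beta_j$ depend only on the ranks of the submatrices~$M_{[i,j]}$.
Let~$\Sigma \supseteq V^\circ$ be the set of all matrices having the same ranks as~$M$ on all intervals~$[i,j]$.
Define a polynomial map~$\Phi : \C^\rho \to \C^{K \times b}$ by taking the pivot columns as free parameters, and setting successively
\begin{equation}
\label{eq:columns}
m_j = \sum_{l \in \beta_j} c_{lj} \, m_l
\end{equation}
for the other columns, with free parameters~$c_{lj}$.

\begin{lemma}
\label{lem:parametrization}
The set~$\Omega = \Phi^{-1}(\Sigma)$ is open in~$\C^\rho$, and~$\Phi$ restricts to a bijection from~$\Omega$ to~$\Sigma$.
\end{lemma}

\begin{proof}
For a matrix of~$\Sigma$, the columns indexed by~$\beta_j$ are independent and their span contains the $j$-th column.
So this matrix has exactly one preimage.
The rank of~$M_{[i,j]}$ is the number of~$l \in [i,j]$ that are pivots or satisfy~$\beta_l \not\subseteq [i,j]$.
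For any matrix in the image of~$\Phi$, the columns with these indices span all columns in~$[i,j]$, by~\eqref{eq:columns}.
Thus~$\Omega$ is the set where all these ranks are maximal, and it is open.
\end{proof}

\begin{example}
\label{exm:toy2}
In Example~\ref{exm:toy1}, the pivots are~$1$, $2$, and~$4$.
The stacks~$\sigma_1, \dots, \sigma_5$ are~$(1)$, $(2,1)$, $(3,2)$, $(4,3,2)$, and~$(5,4,2)$.
We have~$\beta_3 = (2,1)$, $\beta_5 = (4,3)$, and~$\rho = 3+3+2+3+2 = 13$.
The last column is~$m_5 = c_{45}m_4 + c_{35}(c_{23}m_2 + c_{13}m_1)$.
\end{example}

\subsection{A hierarchy of columns}

The degree of~$\Phi$ can be as large as~$b$.
To reduce it, we eliminate the columns in a logarithmic number of rounds.
Let~$L = \lceil \log_2 r \rceil$.

For~$0 \le k < L$, an index~$j$ is \defn{$k$-heavy} if~$\rho_j > 2^k$.
Pivots are $k$-heavy, since~$2^k < r \le K$.
The number~$\eta_k$ of $k$-heavy indices satisfies
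\begin{equation}
\label{eq:heavy}
\sum_{k=0}^{L-1} 2^k \eta_k \le \sum_{j=1}^b \; \sum_{k \,:\, 2^k < \rho_j} 2^k \le 2\rho.
\end{equation}
The \defn{$k$-checkpoints} are the index~$b$ together with, for each~$k \le l < L$, every $2^l$-th $l$-heavy index.
They cut~$[b]$ into intervals~$(a,a']$, called \defn{$k$-epochs}, where~$a'$ is a $k$-checkpoint and~$a$ is the previous one or~$0$.
A $k$-epoch contains at most~$2^k$ indices that are $k$-heavy.

\begin{definition}
Let~$N_{-1} = [b]$, and let~$N_L$ be the set of pivots.
For~$0 \le k < L$, let~$N_k$ be the set of indices that
\begin{enumerate}[(a)]
\item are $k$-heavy, or
\item occupy a position larger than~$2^k$ in some stack, or
\item are among the first~$2^k$ entries of~$\sigma_a$ for some $k$-checkpoint~$a$.
\end{enumerate}
\end{definition}

By~(b) and~(c), the set~$N_k$ contains the whole stack~$\sigma_a$ of each $k$-checkpoint~$a$.
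Since every $(k+1)$-checkpoint is a $k$-checkpoint, we deduce that
$$[b] = N_{-1} \supseteq N_0 \supseteq \dots \supseteq N_L \qquad\text{and}\qquad \sigma_b \subseteq N_{L-1}.$$

\begin{lemma}
\label{lem:sizes}
We have~$\sum_{k=0}^{L} 2^k |N_{k-1}| \le 17\rho$.
\end{lemma}

\begin{proof}
Let~$0 \le k < L$.
By~(S2), at most~$\eta_k$ indices satisfy~(b).
Counting the checkpoints, we get
$$|N_k| \le 2\eta_k + 2^k \Big( 1 + \sum_{l=k}^{L-1} 2^{-l} \eta_l \Big).$$
Using~\eqref{eq:heavy} and~$4^L \le 4r^2 \le 4\rho$, this yields
$$\sum_{k=0}^{L-1} 2^k |N_k| \le \Big( 2 + \frac43 \Big) \sum_{k=0}^{L-1} 2^k \eta_k + \frac{4^L}{3} \le 8\rho.$$
The sum of the statement is thus at most~$b + 16\rho \le 17\rho$.
\end{proof}

Consider the acyclic directed graph on~$[b]$ with an arc~$l \to j$ of weight~$c_{lj}$ for each non-pivot~$j$ and each~$l \in \beta_j$.
A \defn{$k$-path} is a directed path with at least one arc, which starts in~$N_k$ and has no interior vertex in~$N_k$.
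It is \defn{proper} if its second vertex is not in~$N_k$.
A $k$-path which is not proper is a single arc between two vertices of~$N_k$.

\begin{lemma}
\label{lem:reach}
For~$0 \le k \le L$ and~$x \in [b]$, at most~$4 \cdot 2^k$ vertices are the origin of a proper $k$-path ending at~$x$.
\end{lemma}

\begin{proof}
For~$k = L$, this holds since~$|N_L| = r \le 2^L$.
Let~$k < L$.

Consider an index~$z \notin N_k$, in the $k$-epoch~$(a,a']$.
It does not belong to~$\sigma_{a'}$, nor to any later stack by~(S1).
Thus all arcs leaving~$z$ end in~$(a,a']$.
Since~$z$ is not $k$-heavy, all arcs entering~$z$ come from the first~$2^k$ entries of~$\sigma_{z-1}$.
By~(S1), each of these entries lies in~$(a,a']$ or is among the first~$2^k$ entries of~$\sigma_a$.

Now let~$(a,a']$ be the $k$-epoch of~$x$.
By the previous paragraph, a proper $k$-path ending at~$x$ stays in~$(a,a']$ from its second vertex on.
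Moreover, its origin is among the first~$2^k$ entries of~$\sigma_a$, or lies in~$N_k \cap (a,a']$.
An element of the latter set is $k$-heavy, or passes from position~$2^k$ to position~$2^k+1$ during this epoch, or is among the first~$2^k$ entries of~$\sigma_{a'}$.
Each of these three cases concerns at most~$2^k$ indices, the second one by~(S2).
\end{proof}

\subsection{Quadratic equations for path sums}

For~$-1 \le k \le L$, $y \in N_k$, and~$x \in [b]$, let~$p_k(y,x)$ be the sum, over all $k$-paths from~$y$ to~$x$, of the product of the weights of their arcs.
It is a polynomial in the parameters~$c_{lj}$, which vanishes unless~$y < x$.
Note that~$p_{-1}(y,x)$ is~$c_{yx}$ or~$0$.

For~$0 \le k \le L$, cut each $k$-path at its last interior vertex in~$N_{k-1}$, if there is one.
This gives
\begin{equation}
\label{eq:recurrence}
p_k(y,x) = p_{k-1}(y,x) + \sum_{\substack{z \in N_{k-1} \smallsetminus N_k \\ y < z < x}} p_k(y,z) \, p_{k-1}(z,x).
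\end{equation}
Moreover, substituting~\eqref{eq:columns} repeatedly for the columns outside~$N_k$ gives
\begin{equation}
\label{eq:shortcut}
m_x = \sum_{y \in N_k} p_k(y,x) \, m_y \qquad \text{for } x \in N_{k-1} \smallsetminus N_k.
\end{equation}

\begin{proposition}
\label{prop:quadrics}
There is a subvariety~$W \subseteq \C^\rho \times \C^\mu$, with~$\mu \le 68\rho$, such that
\begin{enumerate}[(i)]
\item $W$ is the graph of a polynomial map~$\C^\rho \to \C^\mu$, and it is cut out by~$\mu$ equations of degree at most~$2$,
\item for~$0 \le k \le L$, $y \in N_k$, and~$x \in N_{k-1}$, the function~$p_k(y,x)$ on~$W$ is zero or a coordinate,
\item the map~$\Phi$ is given on~$W$ by polynomials of degree at most~$L+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Introduce a new coordinate for each triple~$(k,y,x)$ as in~(ii) such that there is a proper $k$-path from~$y$ to~$x$.
By Lemmas~\ref{lem:sizes} and~\ref{lem:reach}, there are at most~$68\rho$ of them.
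Let~$W$ be the graph of the corresponding polynomials~$p_k(y,x)$.
For the remaining triples, $p_k(y,x)$ is~$c_{yx}$ or~$0$.
This proves~(ii).

For each new coordinate, the relation~\eqref{eq:recurrence} thus becomes an equation of degree at most~$2$.
When the triples are ordered by~$k$ and then by~$x$, this equation expresses the coordinate in terms of earlier ones and of the parameters.
These equations therefore cut out exactly~$W$, which proves~(i).

Finally, the entries of the pivot columns are coordinates.
By~\eqref{eq:shortcut} and descending induction on~$k$, the entries of the columns indexed by~$N_{k-1}$ have degree at most~$L-k+2$.
The case~$k = 0$ is~(iii).
\end{proof}

\subsection{The upper bound}

It remains to take the cyclic intervals~$[1,j] \cup [i,b]$ into account.
We then conclude with the \defn{B\'ezout inequality}~\cite{Hei83}: if an irreducible affine variety~$Z$ is intersected with hypersurfaces of degrees at most~$\delta_1, \dots, \delta_s$, then the degrees of the irreducible components of the intersection sum to at most~$\delta_1 \cdots \delta_s \deg Z$.

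\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For a matrix of~$\Sigma$, the pivot columns and the columns indexed by~$\sigma_b$ are two ordered bases of its column space.
Let~$g \in \GL_r$ be the matrix expressing the second basis in the first one.
Since~$\sigma_b \subseteq N_{L-1}$, Equation~\eqref{eq:shortcut} and Proposition~\ref{prop:quadrics}\,(ii) show that each entry of~$g$ is a constant or a coordinate on~$W$.

The columns in~$[1,j]$ span the same space as the first~$\alpha$ pivot columns, and the columns in~$[i,b]$ span the same space as the first~$\alpha'$ columns of the second basis, where~$\alpha$ and~$\alpha'$ are constant on~$\Sigma$.
The rank of the cyclic interval~$[1,j] \cup [i,b]$ is thus~$\alpha$ plus the rank of the lower left $(r-\alpha) \times \alpha'$ submatrix of~$g$.
This depends only on the Bruhat cell of~$\GL_r$ containing~$g$.

Shrinking~$V^\circ$ if necessary, we may assume that~$g$ lies in a single Bruhat cell~$B \pi B$ on~$V^\circ$.
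Let~$\Omega_\pi \subseteq \Omega$ be the locally closed subset where~$g \in B \pi B$.
Then~$\Phi(\Omega_\pi)$ contains~$V^\circ$, and by the previous paragraph it is contained in the locus~\eqref{eq:locus}.
As~$V$ is a component of that locus, it is a component of the closure of~$\Phi(\Omega_\pi)$.

The smooth subvariety~$B \pi B \subseteq \GL_r$ is locally defined by at most~$r^2$ equations.
Hence all components of~$\Omega_\pi$ have dimension at least~$\rho - r^2$.
Since~$\Phi$ is injective on~$\Omega$, we get~$d \ge \rho - r^2$.
With~\eqref{eq:rank}, this gives~$\rho \le 2d$.

Let~$Z$ be the set of triples formed by a point of~$W$ and two upper triangular $r \times r$ matrices~$U, U'$ with~$g = U \pi U'$.
It is cut out in an affine space by at most~$68\rho + r^2 \le 137d$ equations of degree at most~$2$.
So its components have degree at most~$2^{137d}$.
Over~$\Omega$, the matrices~$g$, $U$, and~$U'$ are invertible.
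The open subset of~$Z$ lying over~$\Omega$ is thus mapped by~$\Phi$ onto~$\Phi(\Omega_\pi)$.
Consequently, $V$ is the closure of~$\Phi(Z_1)$ for some component~$Z_1$ of~$Z$.

Now~$d$ generic affine hyperplanes meet~$V$ in~$\deg V$ distinct points, all of them in the dense constructible set~$\Phi(Z_1)$.
Their preimage in~$Z_1$ has at least~$\deg V$ irreducible components.
By Proposition~\ref{prop:quadrics}\,(iii), it is cut out in~$Z_1$ by~$d$ equations of degree at most~$L+2$.
The B\'ezout inequality gives~$\deg V \le 2^{137d}(L+2)^d$.
Finally, $L + 2 \le 3 + \log_2 r \le 3 + \frac12 \log_2 d$ by~\eqref{eq:rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Combine Proposition~\ref{prop:lower} with Theorem~\ref{thm:upper}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Multiplicities and facet numbers}
\label{sec:consequences}

\subsection{A general upper bound}

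The upper bound in Theorem~\ref{thm:multiplicity} is an easy consequence of known facts, and we record it for comparison.
For a facet~$I$ of~$\Delta(\Q,w_\circ)$ and a position~$k$, the \defn{root function}~$\Root{I}{k}$ is the image of the simple root of~$q_k$ under the product of the letters in positions~$[k-1] \smallsetminus I$.
It has the following properties, see~\cite{CLS14} and~\cite[Lemma~3.3]{PS15}.
\begin{itemize}
\item The map~$\Root{I}{\cdot}$ is a bijection from the complement of~$I$ to the positive roots.
\item If~$I$ and~$J$ are distinct facets with~$I \smallsetminus i = J \smallsetminus j$, then~$\Root{I}{j} = \pm\Root{I}{i}$, and each~$\Root{J}{k}$ is either~$\Root{I}{k}$ or its image under the reflection along~$\Root{I}{i}$.
\end{itemize}

\begin{lemma}
\label{lem:factorial}
For~$d \ge 1$, we have~$\maxMult(d) \le \maxFac(d) \le \big( e(d+3)/2 \big)^d$.
\end{lemma}

\begin{proof}
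A Gr\"obner degeneration preserves the dimension, and it can only increase the Hilbert--Samuel function at the origin.
The multiplicity of the Stanley--Reisner scheme of a pure complex at the origin is the number of its facets.
Theorem~\ref{thm:degeneration} thus gives the first inequality.

For the second one, Lemma~\ref{lem:completion} allows us to consider a complex~$\Delta(\Q,w_\circ)$ whose facets have exactly~$d$ elements.
Its flip graph is connected, since it is shellable~\cite{KM04}.
By the second property above, the span~$E$ of~$\{\Root{I}{i} \mid i \in I\}$ and the set~$P = \{k \mid \Root{I}{k} \in E\}$ do not depend on the facet~$I$.
In particular, $P$ contains all facets.
A subspace of dimension at most~$d$ contains at most~$\binom{d+1}{2}$ positive roots of type~$A$.
By the first property, $|P| \le d + \binom{d+1}{2} = d(d+3)/2$.
The number of facets is therefore at most~$\binom{|P|}{d} \le \big( e(d+3)/2 \big)^d$.
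\end{proof}

\subsection{Superexponential examples}

\begin{proof}[Proof of Theorem~\ref{thm:multiplicity}]
The lower bound follows from Proposition~\ref{prop:lower} and Proposition~\ref{prop:slice}\,(i).
The other two inequalities are Lemma~\ref{lem:factorial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subword}]
Let~$0 < \varepsilon < 1/k$, and apply Proposition~\ref{prop:lower} with~$d = kn$ for large~$n$.
The resulting variety~$V$ satisfies~$K + b \le n$.
By Proposition~\ref{prop:slice}\,(ii), it gives a subword complex for~$\fS_{K+b}$ with at least~$(\log n)^{(1-\varepsilon)kn}$ facets, each of size~$\dim V \le kn$.
Lemma~\ref{lem:completion} turns it into a complex~$\Delta(\Q,w_\circ)$ for~$\fS_{n+1}$, where~$\Q$ has~$N + kn$ letters, without decreasing the number of facets.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Arbitrary Schubert varieties}
\label{sec:general}

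Theorem~\ref{thm:degree} determines the growth of the largest degree for matrix positroid varieties.
For arbitrary Schubert varieties, Theorem~\ref{thm:multiplicity} only places the order of~$\log \maxMult(d)$ between~$d \log\log d$ and~$d \log d$.
The argument of Section~\ref{sec:upper} uses that each column depends on an initial segment of a single stack.
We know of no such description for a general slice, nor for a general subword complex.
We nevertheless expect the lower bound to give the right order.

\begin{conjecture}
We have~$\log \maxFac(d) = O(d \log\log d)$, and thus~$\log \maxMult(d) = \Theta(d \log\log d)$.
\end{conjecture}

Our construction also does not decide whether two other invariants of a pair~$w \le x$ are exponentially bounded in terms of~$\ell(x)-\ell(w)$: the number of elements of the Bruhat interval~$[w,x]$, and the value at~$1$ of its Kazhdan--Lusztig polynomial.

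%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
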